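\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{q}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Stability of Eventually Positive Semigroups beyond $L^p$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the separable rearrangement invariant spaces on $(0,1)$ on which the growth bound equals the spectral bound for all positive, or individually eventually positive, semigroups acting on $L^1$ and $L^\infty$. Apart from $L^1$, they are the spaces whose Boyd indices lie in $(0,1)$ and can be read off from every set of dyadic scales of positive density. We also prove two converses of Weis's stability theorem. A translation invariant function space on $\R^d$, $d\ge2$, whose closed sublattices all satisfy that theorem is locally an $L^p$-space. Among separable rearrangement invariant spaces on $(0,1)$, only the $L^p$-spaces have the property that positive Kreiss bounded semigroups grow at most linearly.
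\end{abstract}

\maketitle

\section{Introduction}

The spectral bound $s(A)$ of the generator of a $C_0$-semigroup $(T_t)_{t\ge0}$ never exceeds the growth bound $\omega_0(T)$, and the spectrum decides exponential stability when the two agree. On a Banach lattice one hopes to deduce this equality from positivity, or even from \emph{individual eventual positivity}, which only asks that each orbit starting in the positive cone belong to the cone at all sufficiently large times.

On $L^p$-spaces this hope is now fully justified. The positive case is the theorem of Weis \cite{Weis95,Weis98}, and Vogt \cite{Vogt} treated uniformly eventually positive semigroups. The individual case was settled by Daners, Gl\"uck and Kennedy \cite[Theorem 7.8]{DGK} for $p\in\{1,2\}$ and by Arnold \cite{Arnold} for $1<p<\infty$. The equality also holds for positive semigroups on AM-spaces \cite{BD,AG} and on semifinite noncommutative $L^p$-spaces \cite{CLR}, and on any Banach lattice if the orbits are locally order bounded \cite{GK}. On the other hand, Greiner, Voigt and Wolff \cite{GVW} showed that it fails on some Banach lattices, and Arendt \cite{Arendt} found a counterexample on the rearrangement invariant space $L^p\cap L^q(1,\infty)$; see \cite[Example 5.1.11]{ABHN}. We are not aware of any classification that lies between these theorems and these examples.

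The aim of this paper is to give one for rearrangement invariant spaces, and to show in which respects $L^p$ is unique. Throughout, $X$ is a separable rearrangement invariant (r.i.) space on $(0,1)$. We call an operator \emph{admissible} if it is bounded on $L^1(0,1)$ and on $L^\infty(0,1)$. A $C_0$-semigroup on $L^1(0,1)$ is \emph{admissible} if $\sup_{t\le1}\norm{T_t}_{B(L^\infty)}<\infty$. Markov semigroups that preserve the measure, and their perturbations by bounded potentials, are examples. An admissible semigroup restricts to a $C_0$-semigroup $T_X$, with generator $A_X$, on every $X$.

For $m\in\Z$ let $(\sigma_mf)(x):=f(2^{-m}x)$, $x\in(0,1)$, where $f$ is extended by zero. The Boyd indices of $X$ are
\[
\alpha:=\lim_{m\to-\infty}\frac{\log_2\norm{\sigma_m}_{B(X)}}{m},
\qquad
\beta:=\lim_{m\to\infty}\frac{\log_2\norm{\sigma_m}_{B(X)}}{m}.
\]
They satisfy $0\le\alpha\le\beta\le1$, and both equal $1/p$ on $L^p$. With $\chi(m):=\max\{\alpha m,\beta m\}$ we have $\norm{\sigma_m}=2^{\chi(m)+o(|m|)}$. Let $e_j$ be the indicator function of $I_j:=(2^{-j-1},2^{-j})$. For $D\subseteq\N_0$, let $X_D$ be the linear span of $\{e_j:j\in D\}$ and let
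\[
d^*(D):=\inf_{n\ge1}\ \max_{a\ge0}\frac{|D\cap[a,a+n)|}{n}
\]
be the upper Banach density of $D$; the infimum is also the limit as $n\to\infty$. We say that the Boyd indices are \emph{persistent} if for all $\delta,\eps>0$ there is $m_0$ such that
\[
\norm{\sigma_m|_{X_D}}\ge2^{\chi(m)-\eps|m|}
\qquad\text{whenever }|m|\ge m_0\text{ and }d^*(D)\ge\delta .
\]

\begin{thm}\label{thmMain}
The following statements are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{itPos} $\omega_0(T_X)=s(A_X)$ for every positive admissible semigroup.
\item\label{itEv} $\omega_0(T_X)=s(A_X)$ for every individually eventually positive admissible semigroup.
\item\label{itBoyd} Either $X=L^1$, or the Boyd indices of $X$ lie in $(0,1)$ and are persistent.
\end{enumerate}
When they hold, both bounds equal $\max\{s(A_{L^{1/\alpha}}),s(A_{L^{1/\beta}})\}$.
\end{thm}

Equal indices are always persistent. For admissible semigroups, the theorems of Weis, Vogt and Arnold therefore extend to $L^{p,q}$ and $L^p(\log L)^a$ for $1<p<\infty$ and $q<\infty$, whereas they fail on $L\log L$. Equality of the indices is not necessary. On Orlicz spaces persistence turns out to be a recurrence property of the Young function (Corollary \ref{corOrlicz}), which can hold or fail when $\alpha<\beta$.

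Two stronger forms of Weis's theorem are available on $L^p$, and each of them singles out these spaces. First, closed sublattices of $L^p$ are again $L^p$-spaces. Hence $L^p$ has what we call the \emph{hereditary Weis property}: $\omega_0(T)=s(A)$ for every positive $C_0$-semigroup on every closed sublattice. For the converse, translation invariance is enough.

\begin{thm}\label{thmHer}
Let $d\ge2$ and let $E$ be a translation invariant Banach function space on $\R^d$ with order continuous norm. If $E$ has the hereditary Weis property, then there is $p\in[1,\infty)$ such that the norms of $E$ and $L^p$ are equivalent on the functions supported in $[0,1]^d$. If $E$ is moreover rearrangement invariant or homogeneous, then $E=L^p(\R^d)$.

Likewise, $X$ has the hereditary Weis property if and only if $X=L^p(0,1)$ for some $p$.
\end{thm}

Second, positive Kreiss bounded semigroups on $L^p$ are $O(t)$ by Rozendaal and Veraar \cite[Theorem 1.1]{RV}. For $1<p<\infty$ they are even $O(t^{1-\eps})$, and individual eventual positivity suffices; this was asked in \cite{Arnold} and proved in \cite{ArnoldGap}. On all other r.i.\ spaces the linear bound fails by almost a full power of $t$.

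\begin{thm}\label{thmKreiss}
Suppose that $X\ne L^p(0,1)$ for every $p$, and let $\rho<2$. Then there is a positive Kreiss bounded $C_0$-semigroup on $X$ with $\limsup_{t\to\infty}t^{-\rho}\norm{T_t}=\infty$.
\end{thm}

The positive half of Theorem \ref{thmMain} rests on the fact that, under persistence, the upper bound for spectral radii given by Boyd's interpolation theorem is attained by \emph{every} admissible operator. To prove it, we encode the operator by a nonnegative matrix indexed by the dyadic scales. Growth in $L^p$ produces long paths of large weight for this matrix, and these paths visit a set of scales of positive density. The counterexamples all develop the idea of \cite{GVW,Arendt}: the resolvent of a transport semigroup only sees averages along the flow, whose norms can behave quite differently from those of the functions being averaged.

\subsection*{Notation and terminology}
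Spaces are complex, and equality of spaces allows equivalent norms. We write $r_X(S)$ for the spectral radius of $S$ on $X$, $\langle f,g\rangle:=\int fg$, and $a\approx b$ if $a/b$ lies between two positive constants that depend only on the space. A semigroup is \emph{Kreiss bounded} if $s(A)\le0$ and $\sup_{\operatorname{Re}\lambda>0}\operatorname{Re}\lambda\,\norm{R(\lambda,A)}<\infty$. Recall that if the Laplace integral of a semigroup converges strongly at $\lambda$, then it equals $R(\lambda,A)$ \cite[Theorem II.1.10]{EN}.

We normalise $\norm{\one}_X=1$, denote by $f^*$ the decreasing rearrangement of $|f|$, and set $f^{**}(t):=t^{-1}\int_0^tf^*$. We use the following standard facts \cite[Sections 2.a and 2.b]{LT}. The norm of $X$ is order continuous, and the dual of $X$ is the associate space $X'$. In both $X$ and $X'$, the inequality $f^{**}\le g^{**}$ implies $\norm f\le\norm g$. Admissible operators are bounded on $X$, and conditional expectations are contractive on $X$ and $X'$. Finally, Boyd's theorem gives
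\begin{equation}\label{eqBoyd}
\norm{S}_{B(X)}\le C_{\theta_0,\theta_1}\max_{i=0,1}\norm{S}_{B(L^{1/\theta_i})}
\qquad(0<\theta_0<\alpha\le\beta<\theta_1<1).
\end{equation}
For $D\subseteq\N_0$ put $P_Df:=\sum_{j\in D}|I_j|^{-1}\langle f,e_j\rangle e_j$, and $P:=P_{\N_0}$. Terms with a negative index are zero; thus $\sigma_me_j=e_{j-m}$ for $j\ge0$.

A Banach function space $E$ on $\R^d$ is assumed to contain the bounded functions of compact support and to embed continuously in $L^1_{\mathrm{loc}}$. It is \emph{translation invariant} if translations are isometries, and \emph{homogeneous} if each dilation is a multiple of an isometry, as on mixed norm spaces. A \emph{step function} is a finite linear combination of indicator functions of boxes with rational vertices.

\subsection*{Organization of the paper}
Section \ref{secRadius} establishes the formula for the spectral radius. Section \ref{secMain} contains the proof of Theorem \ref{thmMain} and its explicit form for Orlicz spaces. Theorems \ref{thmHer} and \ref{thmKreiss} are proved in Sections \ref{secHer} and \ref{secKreiss}.

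\section{A spectral radius principle for rearrangement invariant spaces}\label{secRadius}

No positivity is needed in this section.

\begin{thm}\label{thmRadius}
Assume that the Boyd indices of $X$ lie in $(0,1)$ and are persistent. Then every admissible operator $S$ satisfies
\[
r_X(S)=\max\{r_{L^{1/\alpha}}(S),\,r_{L^{1/\beta}}(S)\}.
\]
\end{thm}

For $\alpha=\beta$ this is close to the classical spectral theory of interpolated operators \cite{Zafran}. Boyd indices also govern the spectra of weighted shift operators on r.i.\ spaces \cite{KK}. The use of the sequence lattice spanned by the $e_j$ follows Kalton \cite{Kalton}.

For $i\in\N_0$, let $\mathcal A_i$ be the set of functions $f$ with $|f|\le1$ that vanish off a set of measure $2^{-i}$. For an admissible operator $U$ define
\[
K_U(i,j):=2^j\sup\{|\langle Uf,g\rangle|:f\in\mathcal A_i,\ g\in\mathcal A_j\},
\]
and let $K_U^{(m)}$ be the operator on $X_{\N_0}$ given by $K^{(m)}_Ue_i:=K_U(i,i-m)e_{i-m}$. Put $v(m):=\min\{1,2^{-m}\}$.

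\begin{lemma}\label{lemMatrix}
Let $U$ and $V$ be admissible.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{itDecay} $K_U(i,i-m)\le v(m)\max\{\norm U_{B(L^1)},\norm U_{B(L^\infty)}\}$.
\item\label{itSub} $K_{VU}(i,l)\le\sum_jK_U(i,j)K_V(j,l)$.
\item\label{itLp} $\norm U_{B(L^{1/\theta})}\le2\sum_{m\in\Z}2^{\theta m}\sup_iK_U(i,i-m)$ for $0<\theta<1$.
\item\label{itDiag} If $0<\alpha\le\beta<1$, then $\Vert K_U^{(m)}\Vert\le C\norm U_{B(X)}$, where $C$ depends only on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion \ref{itDecay} is clear from the definition. Splitting a function $h\in L^1$ according to the size of $|h|$ into pieces of measure $\frac12,\frac14,\dots$ gives a disjoint decomposition
\begin{equation}\label{eqAtoms}
h=\sum_{j\ge1}h^*(2^{-j})h_j,\qquad h_j\in\mathcal A_j .
\end{equation}
If $h=Uf$ with $f\in\mathcal A_i$, then $h^*(2^{-j})\le h^{**}(2^{-j})\le K_U(i,j)$, and \ref{itSub} follows.

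Let $f\in L^{1/\theta}$ and $g\in L^{1/(1-\theta)}$ have norm one. By \eqref{eqAtoms},
\[
|\langle Uf,g\rangle|\le\sum_{i,j\ge1}a_ib_j\,2^{\theta(i-j)}K_U(i,j),
\qquad a_i:=2^{-\theta i}f^*(2^{-i}),\quad b_j:=2^{-(1-\theta)j}g^*(2^{-j}).
\]
Here $\sum a_i^{1/\theta}\le2$ and $\sum b_j^{1/(1-\theta)}\le2$. H\"older's inequality on each diagonal gives \ref{itLp}.

For \ref{itDiag}, let $z=\sum c_ie_i$ and $z'=\sum c'_je_j$ be finite sums with nonnegative coefficients. Take $f_i\in\mathcal A_i$ and $g_i\in\mathcal A_{i-m}$ with $\langle Uf_i,g_i\rangle\ge0$. Averaging over independent signs $\epsilon_i$ yields
\begin{align*}
\sum_ic_ic'_{i-m}\langle Uf_i,g_i\rangle
&=\mathbb E\Big\langle U\sum_i\epsilon_ic_if_i,\sum_i\epsilon_ic'_{i-m}g_i\Big\rangle\\
&\le\norm U_{B(X)}\Big\Vert\sum_ic_i|f_i|\Big\Vert_X\Big\Vert\sum_ic'_{i-m}|g_i|\Big\Vert_{X'}.
\end{align*}
We have $(\sum c_i|f_i|)^{**}\le(\sum c_i\one_{(0,2^{-i})})^{**}$ and $\sum c_i\one_{(0,2^{-i})}=\sum_{l\ge0}\sigma_{-l}z$. Since $\alpha>0$, the $X$-norm above is at most $C\norm z_X$. Since $\norm{\sigma_{-l}}_{B(X')}=2^{-l}\norm{\sigma_l}_{B(X)}$ and $\beta<1$, the $X'$-norm is likewise at most $C\norm{z'}_{X'}$. The supremum of the left-hand side over all $f_i,g_i$ is $2\langle K_U^{(m)}z,z'\rangle$. Taking the supremum over $z'$ finishes the proof.
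\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRadius}]
By the Riesz--Thorin theorem, $\varrho(\theta):=r_{L^{1/\theta}}(S)$ is convex, and hence continuous, on $(0,1)$. Applying \eqref{eqBoyd} to the powers of $S$ gives $r_X(S)\le\max\{\varrho(\alpha),\varrho(\beta)\}$. Suppose that this inequality is strict. After multiplying $S$ by a scalar,
\[
r_X(S)<1<\varrho(\gamma)\qquad\text{for some }\gamma\in\{\alpha,\beta\}.
\]
We shall contradict persistence. Let $M\ge1$ bound $S$ on $L^1$ and $L^\infty$, and fix $0<\kappa<\min\{\alpha,1-\beta\}$. Then
\begin{equation}\label{eqKappa}
v(m)\norm{\sigma_m}\le C2^{-\kappa|m|},\qquad v(m)2^{\gamma m}\le2^{-\kappa|m|}\qquad(m\in\Z).
\end{equation}
Given a nonnegative matrix $K$, define the \emph{weight} of a path $(i_0,\dots,i_n)$ in $\N_0$ to be
\[
\prod_{l=1}^n2^{\gamma(i_{l-1}-i_l)}K(i_{l-1},i_l).
\]

\emph{Step 1: a small matrix with heavy paths.}
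Choose $\eps\in(0,1)$ with $r_X(S)^{1-\eps}M^\eps<1$ and $M^\eps<\varrho(\gamma)$, and put $C_\eps:=\sum_m2^{-\eps\kappa|m|}$. Let $K:=K_{S^k}$. A geometric mean of the estimates in Lemma \ref{lemMatrix}\ref{itDiag} and \ref{itDecay}, together with \eqref{eqKappa}, shows that for large $k$
\begin{equation}\label{eqSmall}
\sum_m\Vert K^{(m)}\Vert\le CC_\eps\Vert S^k\Vert_{B(X)}^{1-\eps}M^{k\eps}\le\tfrac14 .
\end{equation}
Let $\Pi_n$ be the supremum of the weights of the paths of length $n$. A path with steps $m_l=i_{l-1}-i_l$ has weight at most $\Pi_n^{1-\eps}\prod_l(M^k2^{-\kappa|m_l|})^\eps$. Summing over all $(m_1,\dots,m_n)$ and using Lemma \ref{lemMatrix}\ref{itSub} and \ref{itLp}, we find
\[
\varrho(\gamma)^{kn}\le\Vert S^{kn}\Vert_{B(L^{1/\gamma})}\le2\,\Pi_n^{1-\eps}(C_\eps M^{k\eps})^n .
\]
Fix $k$ such that \eqref{eqSmall} holds and $\varrho(\gamma)^k\ge8C_\eps M^{k\eps}$. Then $\Pi_n\ge4^n$, so for every $n$ some path of length $n$ has weight at least $2^n$.

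\emph{Step 2: bounded steps.}
For $L\in\N$ define, on $\N_0\times\N_0$,
\[
K'(i,i-m):=\begin{cases}K(i,i-m),&|m|<L,\\ 2M^kv(m),&L\le|m|<2L,\\ 0,&|m|\ge2L,\end{cases}
\]
and let $Q$ be the positive operator on $X_{\N_0}$ with $Qe_i:=\sum_jK'(i,j)e_j$. By \eqref{eqKappa} and \eqref{eqSmall} we can fix $L$ so that $\norm Q\le\frac12$.

A step $m$ with $|m|\ge L$ splits into $b\ge1$ steps of the same sign whose moduli lie in $[L,2L)$. The product of the corresponding entries of $K'$ is $(2M^k)^bv(m)\ge2^bK(i,i-m)$. Splitting all long steps in this way, we obtain, for arbitrarily large $n$, a path $(i_0,\dots,i_n)$ whose weight with respect to $K'$ is at least $2^n$. Its steps have modulus less than $2L$, and each has weight at most $2^H$, where $H:=\log_2(2M^k)$.

\emph{Step 3: many good starting points.}
Here we use the argument of Pliss's lemma \cite{Pliss}. Let $2^{Z_l}$ be the weight of $(i_0,\dots,i_l)$, put $\mu_l:=\min_{l\le l'\le n}Z_{l'}$, and call $l<n$ \emph{good} if $\mu_l=Z_l$. If $l$ is not good, then $\mu_{l+1}=\mu_l$. If it is, then $\mu_{l+1}-\mu_l\le Z_{l+1}-Z_l\le H$. As $\mu_n-\mu_0\ge n$, there are at least $n/H$ good indices.

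Let $l$ be good, $1\le r\le n-l$, and $m:=i_l-i_{l+r}$. The path $(i_l,\dots,i_{l+r})$ has weight at least one, so
\begin{equation}\label{eqGood}
Q^re_{i_l}\ge2^{-\gamma m}\sigma_me_{i_l}.
\end{equation}
Since $\Vert e_{i_l-m}\Vert\ge\min\{1,2^m\}\norm{e_{i_l}}$, taking norms gives $2^{-r}\ge2^{-|m|}$. Hence
\begin{equation}\label{eqDrift}
r\le|i_l-i_{l+r}|\le2Lr .
\end{equation}
In particular, the points $i_l$ with $l$ good are distinct.

\emph{Step 4: conclusion.}
Fix $m_0\ge1$ and consider the paths with $n\ge2Hm_0$. At least $n/(2H)$ good indices satisfy $l\le n-m_0$. For each of them, \eqref{eqDrift} provides a first $r\le m_0$ with $|i_l-i_{l+r}|\ge m_0$, and then $|i_l-i_{l+r}|<m_0+2L$. Thus one of the $4L$ possible values of $m=i_l-i_{l+r}$ occurs for at least $n/(8HL)$ of the points $i_l$. These points lie in an interval of $2Ln$ integers. The same value of $m$ occurs in this way for infinitely many $n$, and the union $D$ of the corresponding sets of points satisfies
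\[
d^*(D)\ge\delta:=(16HL^2)^{-1}.
\]
By \eqref{eqGood} and \eqref{eqDrift}, every $0\le z\in X_D$ satisfies $2^{-\gamma m}\sigma_mz\le\sum_{|m|/(2L)\le r\le m_0}Q^rz$. Therefore
\[
\norm{\sigma_m|_{X_D}}\le2^{\chi(m)+1-|m|/(2L)} .
\]
Here $|m|\ge m_0$ is arbitrarily large, while $\delta$ and $L$ do not depend on $m_0$. This contradicts persistence.
\end{proof}

\section{Proof of the main theorem}\label{secMain}

Our counterexamples are suspensions of single operators. Let $\wt X$ be the r.i.\ space on $(0,1)^2$ with norm $\norm{u^*}_X$. A measure preserving isomorphism between the square and the interval identifies $\wt X$ with $X$ and respects admissibility. The simple functions $u\colon[0,1)\to X$ of the second variable form a dense sublattice of $\wt X$. We call a positive operator $S$ on $X$ \emph{extendable} if $u\mapsto S\circ u$ extends to a bounded operator $\wt S$ on $\wt X$; thus $\wt S(f\otimes h)=Sf\otimes h$. If $S$ is positive and admissible, then it is extendable and $\wt S$ is admissible.

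\begin{lemma}\label{lemSusp}
Let $S$ be positive and extendable. There is a positive $C_0$-semigroup on $\wt X$ with $T_1=\wt S$ and $s(A)\le\log r_X(S)$. It comes from an admissible semigroup if $S$ is admissible, and it is Kreiss bounded if $\Vert\sum_{j<n}S^j\Vert=O(n)$.
\end{lemma}

\begin{proof}
Extend a simple function $u$ to $(-\infty,1)$ by the rule $u(y-1)=Su(y)$, and set $(T_tu)(y):=u(y-t)$ for $y\in[0,1)$. This defines a positive semigroup with $T_1=\wt S$ and $\norm{T_t}\le1+\Vert\wt S\Vert$ for $t\le1$. For simple $u$ and $t\le1$, the functions $T_tu-u$ are order bounded and tend to zero in measure as $t\to0$. Order continuity therefore gives strong continuity. If $S$ is admissible, the construction also applies to $L^1$ and is locally bounded on $L^\infty$.

For $u\ge0$ put $\bar u:=\int_0^1u(y)\,dy$, so that $\norm{\bar u}\le\norm u$. Then $\int_0^1T_tu\,dt\le(I+S)\bar u\otimes\one$, whence
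\[
0\le\int_n^{n+1}T_tu\,dt\le S^n(I+S)\bar u\otimes\one\qquad(n\in\N_0).
\]
So the Laplace integral converges for $\operatorname{Re}\lambda>\log r_X(S)$. Under the last hypothesis we get $\Vert\int_0^tT_\tau u\,d\tau\Vert\le Ct\norm u$ for all $t>0$. Integration by parts then gives $\norm{R(\lambda,A)}\le C/\lambda$ for $\lambda>0$, and $|R(\lambda,A)u|\le R(\operatorname{Re}\lambda,A)|u|$ gives the Kreiss bound.
\end{proof}

The extra variable makes the Boyd indices visible between any two scales.

\begin{lemma}\label{lemFine}
If $S$ is positive and extendable, $i,j\in\N_0$, $w\ge0$ and $Se_j\ge we_i$, then $\Vert\wt S\Vert\ge w\,2^{\chi(j-i)}$.
\end{lemma}

\begin{proof}
Let $m:=j-i$, and let $\Lambda$ be the supremum of $\norm{e_i\otimes h}/\norm{e_j\otimes h}$ over all nonzero step functions $h\ge0$. Then $\Vert\wt S\Vert\ge w\Lambda$. Since $e_j\otimes h$ is equimeasurable with $\sigma_{-j-1}h$, we have $\norm{\sigma_mf}\le\Lambda\norm f$ for all $f\in X$ supported in $(0,2^{-j-1})$.

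If $m<0$, iteration gives $\norm{\sigma_{nm-j-1}}\le\Lambda^n$. If $m>0$, then $\sigma_{nm+i+1}f$ depends only on the restriction of $f$ to $(0,2^{-nm-i-1})$, to which the estimate can be applied $n$ times. Hence $\norm{\sigma_{nm+i+1}}\le2^{i+1}\Lambda^n$. In both cases, taking $n$-th roots yields $\Lambda\ge2^{\chi(m)}$. The case $m=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Clearly \ref{itEv} implies \ref{itPos}.

\ref{itBoyd}$\Rightarrow$\ref{itEv}. Every individually eventually positive $C_0$-semigroup on $L^p$, $1\le p<\infty$, satisfies $\omega_0(T)=s(A)$, by \cite[Theorem 7.8]{DGK} and \cite[Theorem 1.1]{Arnold}. We may thus assume that $X\ne L^1$. Theorem \ref{thmRadius}, applied to $T_1$, gives
\[
\omega_0(T_X)=\max\{\omega_0(T_{L^{1/\alpha}}),\omega_0(T_{L^{1/\beta}})\}=\max\{s(A_{L^{1/\alpha}}),s(A_{L^{1/\beta}})\}.
\]
For large $a$ and $\operatorname{Re}\lambda=a$, the Laplace integral of $T$ is an admissible operator that restricts to the resolvent on $X$, $L^{1/\alpha}$ and $L^{1/\beta}$. On each of these spaces, its spectral radius is the reciprocal of the distance from $\lambda$ to the spectrum of the generator. The supremum of this quantity over $\operatorname{Re}\lambda=a$ is $(a-s(A))^{-1}$. Applying Theorem \ref{thmRadius} to these resolvents shows that $s(A_X)$ equals the same maximum.

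\ref{itPos}$\Rightarrow$\ref{itBoyd}. Suppose that \ref{itBoyd} fails. By Lemma \ref{lemSusp}, it is enough to find a positive admissible $S$ with $\norm S_{B(X)}<r(\wt S)$.

\emph{Case 1: $\beta=1$ and $X\ne L^1$.} The increasing sequence $2^j\norm{e_j}$ is unbounded, since otherwise $\norm{\one_B}\le C|B|$ for all $B$, which forces $X=L^1$. Choose $j_0<j_1<\cdots$ with $2^{j_{k-1}}\Vert e_{j_{k-1}}\Vert\le4^{-k}2^{j_k}\norm{e_{j_k}}$. Define $S=SP$ by
\[
Se_{j_k}:=2^{j_{k-1}-j_k}e_{j_{k-1}}\qquad(k\ge1)
\]
and $Se_j:=0$ for all other $j$. This is a contraction on $L^1$ and $L^\infty$, and $\norm S_{B(X)}\le\sum_{k\ge1}4^{-k}=\frac13$. Since $S^ne_{j_n}=2^{j_0-j_n}e_{j_0}$, Lemma \ref{lemFine} gives $\Vert\wt S^n\Vert\ge1$ for all $n$.

\emph{Case 2: $\alpha=0$.} By order continuity, there are $j_0<j_1<\cdots$ with $\norm{e_{j_k}}\le4^{-k}\Vert e_{j_{k-1}}\Vert$. Define $S=SP$ by $Se_{j_{k-1}}:=e_{j_k}$, and $Se_j:=0$ for all other $j$. As before, $S$ is admissible, $\norm S_{B(X)}\le\frac13$ and $\Vert\wt S^n\Vert\ge1$.

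\emph{Case 3: the indices are not persistent.} There are $\delta,\eps>0$ such that, for some $m$ of arbitrarily large modulus, a set $D$ with $d^*(D)\ge\delta$ satisfies $\norm{\sigma_m|_{X_D}}\le2^{\chi(m)-\eps|m|}$. The admissible operator
\[
S:=2^{-\chi(m)}\sigma_m\big(P+2^{\eps|m|}P_D\big)
\]
then has $\norm S_{B(X)}\le2^{o(|m|)}+1$. For each $n$, some interval of $n|m|$ integers larger than $|m|$ contains at least $\delta n|m|$ points of $D$. It therefore contains a progression $j,j-m,\dots,j-(n-1)m$ with at least $\delta n$ terms in $D$, and
\[
S^ne_j\ge2^{-\chi(nm)+\eps\delta n|m|}e_{j-nm}.
\]
By Lemma \ref{lemFine}, $r(\wt S)\ge2^{\eps\delta|m|}$. This exceeds $\norm S_{B(X)}$ when $|m|$ is large.
\end{proof}

For Orlicz spaces the criterion can be expressed through the Young function alone. A subset of $\N_0$ is \emph{syndetic} if it meets every sufficiently long interval of $\N_0$.

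\begin{cor}\label{corOrlicz}
Let $\Phi$ be a strictly increasing Young function satisfying the $\Delta_2$-condition at infinity, let $X=L^\Phi(0,1)\ne L^1$, and put $u_l:=\Phi^{-1}(2^l)$. The conditions of Theorem \ref{thmMain} hold if and only if $0<\alpha\le\beta<1$ and, for every $\eps>0$ and all large $m$, both sets
\[
\{l:u_{l+m}\ge2^{(\beta-\eps)m}u_l\}\qquad\text{and}\qquad\{l:u_{l+m}\le2^{(\alpha+\eps)m}u_l\}
\]
are syndetic.
\end{cor}

\begin{proof}
We use the Luxemburg norm. For $m\in\Z$ and $\eps>0$ put $\lambda:=2^{\chi(m)-\eps|m|}$ and $G:=\{l\ge|m|:u_l\ge\lambda u_{l-m}\}$. The last condition says that $G$ is syndetic for all large $|m|$. We show that this is equivalent to persistence. Note that the functions
\[
z=\sum_ju_{l(j)}e_j\qquad\text{and}\qquad z'=\sum_ju_{l(j)-m}e_{j-m}\qquad(j,l(j)\ge|m|)
\]
have the same modular $\int\Phi(z)=\int\Phi(z')=\sum_j2^{l(j)-j-1}$.

Suppose that $G$ is syndetic and $D$ is infinite. For large $j\in D$ choose $l(j)\in G$ with $j-l(j)$ nonnegative and bounded. A suitable finite set of such $j$ gives a modular in $[1,2]$. Then $\norm z\le2$, $\norm{z'}\ge1$ and $\sigma_mz\ge\lambda z'$. Thus $\norm{\sigma_m|_{X_D}}\ge\lambda/2$.

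Suppose that $G$ is not syndetic. Choose disjoint intervals $[a_n,a_n+2n]$, $n\ge1$, that miss $G$, with $a_n\ge|m|$. The set $D:=\bigcup_n[a_n+n,a_n+2n)$ has $d^*(D)=1$. Let $f=\sum c_je_j\in X_D$ be positive with $\norm f\le1$, so that $c_j\le u_{j+1}$. If $c_j>0$ and $j$ lies in the $n$-th interval, let $l(j)$ be the least $l\ge a_n$ with $c_j\le u_l$. Then $l(j)\notin G$ and $2^{l(j)}\le2\Phi(c_j)+2^{a_n}$. The modular is thus at most $2+\sum_n2^{-n}=3$, and $\sigma_mf\le\sigma_mz\le\lambda z'$. Hence $\norm{\sigma_m|_{X_D}}\le3\lambda$.
\end{proof}

\begin{remark}
If $\alpha=\beta$, persistence follows from $\norm{e_j}\le\norm{\sigma_{-m}}\norm{\sigma_me_j}$ for $j\ge|m|$. To see that both behaviours occur when $\alpha<\beta$, take a sequence $(\xi_l)$ with values in $\{\frac13,\frac23\}$ and a Young function with $u_l\approx2^{\xi_1+\dots+\xi_l}$. The Boyd indices are then the limits of the smallest and the largest averages of $(\xi_l)$ over long blocks \cite{Boyd}. If the sequence has arbitrarily long constant runs of both values, the condition of Corollary \ref{corOrlicz} fails. If each of its blocks recurs with bounded gaps, the condition holds. Oxtoby's minimal sequence that is not uniquely ergodic \cite{Oxtoby} gives an example of the second kind with $\alpha<\beta$.
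\end{remark}

\section{Closed sublattices of translation invariant spaces}\label{secHer}

We recognise $L^p$ by the multiplicativity of its norm. The next lemma is an isomorphic form of the characterisation in \cite{AN}, and its proof uses the same tensor power argument.

\begin{lemma}\label{lemMult}
Let $N$ be a lattice norm on the step functions on $(0,1)$ with $N(\one_{(0,t)})\to0$ as $t\to0$. Suppose that $C^{-1}N(f)N(g)\le N(h)\le CN(f)N(g)$ whenever $h$ is equimeasurable with $f\otimes g$. Then $N$ is equivalent to $\norm\cdot_p$ for some $p\in[1,\infty)$.
\end{lemma}

\begin{proof}
Taking $g=\one$ shows that equimeasurable functions have comparable norms. The sequence $\log_2N(\one_{(0,2^{-n})})$ is additive in $n$ up to a bounded error, so it equals $-\theta n+O(1)$ for some $\theta$. We have $\theta>0$ by hypothesis and $\theta\le1$ by the triangle inequality. With $p:=1/\theta$, it follows that $N(\one_B)\approx|B|^{1/p}$. Consequently, $N(h)$ and $\norm h_p$ differ by a factor of at most $C'k$ if $h$ takes $k$ values.

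If $f\ge0$ takes $k$ values, then $h_n:=(f^{\otimes n})^*$ takes at most $(n+1)^k$ values. Moreover $\norm{h_n}_p=\norm f_p^n$ and $C^{-n}N(f)^n\le N(h_n)\le C^nN(f)^n$. Taking $n$-th roots gives $C^{-1}N(f)\le\norm f_p\le CN(f)$.
\end{proof}

\begin{cor}\label{corMult}
Suppose that $X\ne L^p$ for every $p$, and let $\eta,\Lambda>0$. There are step functions $f,g,h\ge0$ such that $f$ and $g$ are supported in $(0,\eta)$,
\[
\norm f=\norm g=1\qquad\text{and}\qquad\norm{g\otimes h}>\Lambda\norm{f\otimes h}.
\]
\end{cor}

\begin{proof}
If this failed for $\eta=1$, we could take $f=\one$ or $g=\one$ and apply Lemma \ref{lemMult} to the norm of $X$. For smaller $\eta$, replace $f$ and $g$ by the normalisations of $\sigma_{-j}f$ and $\sigma_{-j}g$, where $2^{-j}\le\eta$. This changes the ratio $\norm{g\otimes h}/\norm{f\otimes h}$ by a factor of at most $4^j$.
\end{proof}

Now let $E$ be as in Theorem \ref{thmHer}, normalised by $\Vert\one_{[0,1)^d}\Vert=1$. Write points of $\R^d$ as $(x,y)\in\R\times\R^{d-1}$, and let $\tau_t$ be right translation by $t$ in the variable $x$. A \emph{frame} of size $m$ is a map of the form
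\[
(Jb)(x,y)=\sum_{i=1}^mb_i(x-\theta(y))f_i(y),
\]
defined on bounded, compactly supported $b\colon\R\to\C^m$. Here $f_1,\dots,f_m\ge0$ are disjoint nonzero step functions and $\theta\colon\R^{d-1}\to[0,1]$ is measurable. A frame is an injective lattice homomorphism that commutes with $\tau_t$. For $c\in\C^m$ we put $|c|_J:=\Vert J(\one_{[0,1)}c)\Vert$.

\begin{prop}\label{propFrames}
If $E$ has the hereditary Weis property, there is a constant $C$ with the following property. Whenever two frames of the same size satisfy $|c|_{J'}\le|c|_J$ for all $c$, we have $\norm{J'b}\le C\norm{Jb}$ for all $b$ supported in $[0,1]$.
\end{prop}

\begin{proof}
Suppose not. For every $n\ge1$ there are then frames $J_n,J_n'$ of size $m_n$ and a nonzero $a_n\ge0$ supported in $[0,1]$ such that
\begin{equation}\label{eqBad}
|c|_{J_n'}\le e^{-n^3}|c|_{J_n}\quad(c\in\C^{m_n}),\qquad\norm{J_na_n}\le\norm{J_n'a_n}.
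\end{equation}
After translations in $y$, all these frames have mutually disjoint ranges. With $\phi(x):=e^{-x^2}$, define injective lattice homomorphisms
\[
U_nb:=J_n(\phi b)+J_n'b,\qquad b\in L^\infty([0,n+1];\C^{m_n}).
\]
The algebraic sum $F_0$ of their ranges is a sublattice of $E$. Define a positive semigroup on $F_0$ by
\[
T_tU_nb:=U_n\big(\one_{[0,n+1]}\tau_tb\big).
\]
For $b\ge0$ we have $\phi\,\tau_tb\le e^{-t^2}\tau_t(\phi b)$, so $|T_tu|\le\tau_t|u|$ for $u\in F_0$. Order continuity gives $T_tu\to u$ as $t\to0$. Thus $T$ extends to a positive contractive $C_0$-semigroup on the closure $F$ of $F_0$. By \eqref{eqBad},
\[
\norm{T_nU_na_n}\ge\norm{J_n'a_n}\ge\tfrac12\norm{U_na_n},
\]
and so $\omega_0(T)=0$.

Let $0\le u=\sum_nU_nb_n\in F_0$ and put $c_n:=\int b_n(x)\,dx$. Then
\[
\one_{[0,1)}c_n\le e^{(n+1)^2}\int_{-n-1}^1\tau_t(\phi b_n)\,dt,
\qquad\text{whence}\qquad
|c_n|_{J_n}\le(n+2)e^{(n+1)^2}\norm u .
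\]
For $\nu,R>0$ we also have
\[
0\le\int_0^Re^{\nu t}T_tu\,dt\le\int_0^\infty e^{\nu t-t^2}\tau_tu\,dt+\sum_ne^{\nu(n+1)}J_n'\big(\one_{[0,n+1]}c_n\big).
\]
By \eqref{eqBad}, the $n$-th term of the sum has norm at most $(n+2)^2e^{\nu(n+1)+(n+1)^2-n^3}\norm u$. The operators $\int_0^Re^{\nu t}T_t\,dt$ are therefore bounded on $F$ uniformly in $R$. Integrating by parts, we see that the Laplace integral converges for $\operatorname{Re}\lambda>-\nu$. As $\nu$ is arbitrary, $s(A)=-\infty$. This contradicts the hereditary Weis property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmHer}]
Proposition \ref{propFrames} holds with any of the $d$ coordinates in the role of $x$. All step functions below are nonnegative, and $\one$ denotes the indicator function of a unit interval or cube.

\emph{Step 1: products.} Apply the proposition in both directions to the frames of size one given by $\theta=0$ and the functions $f/\norm{\one\otimes f}$ and $\one$. This gives
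\begin{equation}\label{eqProd}
\norm{a\otimes f}\approx\norm{a\otimes\one}\,\norm{\one\otimes f}
\end{equation}
for step functions $a$ on $[0,1)$ and $f$ on $\R^{d-1}$.

\emph{Step 2: shears.} A \emph{shear} of $[0,1)^d$ adds to one coordinate, modulo one, a rational valued step function of the other coordinates. We claim that composition with a shear changes the norm of a step function $u$ on $[0,1)^d$ by at most a fixed factor. Consider a shear in $x$. Write $u=Jb$, where $\theta=0$ and the $f_i$ are the indicator functions of the cubes of a grid in $[0,1)^{d-1}$. Let $J'$ have the same $f_i$, and the function $\theta$ prescribed by the shear. Then $|c|_{J'}\le2|c|_J$, so $\norm{J'b}\le2C\norm u$. Reducing $x$ modulo one costs another factor $2$. The inverse of a shear is a shear, so the claim follows.

\emph{Step 3: rearrangements in $y$.} Let $f$ and $g$ be equimeasurable step functions on $[0,1)^{d-1}$. There are a grid of congruent cubes $Q_0,\dots,Q_{m-1}$ and a permutation $\pi$ such that $f$ on $Q_i$ and $g$ on $Q_{\pi(i)}$ take the same constant value. One shear in $x$ moves each box $[0,\frac1m)\times Q_i$ to $[\frac im,\frac{i+1}m)\times Q_i$. These boxes now lie in different slabs, so $d-1$ shears in the coordinates of $y$ move them to $[\frac im,\frac{i+1}m)\times Q_{\pi(i)}$. A last shear in $x$ moves them to $[0,\frac1m)\times Q_{\pi(i)}$. Thus $d+1$ shears turn $\one_{[0,1/m)}\otimes f$ into $\one_{[0,1/m)}\otimes g$, and \eqref{eqProd} gives
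\begin{equation}\label{eqPerm}
\norm{\one\otimes f}\approx\norm{\one\otimes g}.
\end{equation}

\emph{Step 4: all rearrangements.} Write a step function on $[0,1)^d$ as
\[
u(x,y)=\sum_{i<m}b_i(l)\one_{Q_i}(y),\qquad l:=\lfloor kx\rfloor\in\Z/k\Z,
\]
where the $Q_i$ are the $m=k^{d-1}$ cubes of a grid of mesh $1/k$. Put $r:=\lfloor ky_1\rfloor$ and $B_i:=\{y\in[0,1)^{d-1}:ky_1-r\in[\frac im,\frac{i+1}m)\}$, so that $|B_i|=|Q_i|$. By \eqref{eqPerm} and Proposition \ref{propFrames}, the norm of $u$ is comparable to that of $\sum_ib_i(l)\one_{B_i}(y)$. The substitution $x\mapsto x+r/k$ turns this function into $\sum_ib_i(l+r)\one_{B_i}(y)$. The substitution $y_1\mapsto y_1-l/k$, which preserves each $B_i$, then turns it into
\[
\sum_ib_i(r)\one_{B_i}(y).
\]
Both substitutions are shears. The last function does not depend on $x\in[0,1)$ and is equimeasurable with $u$. In view of \eqref{eqPerm}, any two equimeasurable step functions on $[0,1)^d$ have comparable norms.

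\emph{Step 5: conclusion.} By Step 4 and \eqref{eqProd}, Lemma \ref{lemMult} applies to $N(a):=\norm{a\otimes\one}$. Hence $\norm u\approx\norm u_p$ for step functions on the unit cube, and by density for all functions supported there.

Let $u$ be a step function supported in a cube of side $M\in\N$. If $E$ is homogeneous, a translation and a dilation give $\norm u\approx c_M\norm u_p$, where $c_M$ does not depend on $u$ and the implied constants do not depend on $M$. If $E$ is rearrangement invariant, the same follows from \eqref{eqProd}, because $u$ is equimeasurable with a function $a\otimes\one_B$, where $B$ is a fixed box of measure $M^d$. Testing with the unit cube shows that $c_M\approx1$. Step functions are dense, so $E=L^p(\R^d)$.

Finally, suppose that $X\ne L^p(0,1)$ for every $p$. Let $E$ be the r.i.\ space on $\R^2$ with the order continuous norm $\max\{\Vert u^*\one_{(0,1)}\Vert_X,\norm u_1\}$. On any set of measure one, it is a copy of $X$. Apply Corollary \ref{corMult} with $\Lambda=e^{n^3}$ and $\eta=2^{-n-1}/(n+1)$. The frames $J_nb=b\otimes f$ and $J_n'b=e^{-n^3}b\otimes g$ satisfy \eqref{eqBad} with $a_n=h$. The sublattice $F$ built from them in the proof of Proposition \ref{propFrames} is supported in a set of measure at most one, and thus is a closed sublattice of $X$. So $X$ fails the hereditary Weis property. The converse is Weis's theorem.
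\end{proof}

\section{Kreiss bounded semigroups}\label{secKreiss}

We join several Ces\`aro bounded weighted shifts by operators that are negligible on $X$ but not on $\wt X$. Weighted shifts of this kind, with almost linear growth, appear in \cite{BM}.

\begin{proof}[Proof of Theorem \ref{thmKreiss}]
By Lemma \ref{lemSusp}, it suffices to find a positive extendable $S$ such that $\Vert\sum_{j<n}S^j\Vert=O(n)$ and $n^{-\rho}\Vert\wt S^n\Vert$ is unbounded. If $\beta=1$ or $\alpha=0$, take twice the operator from Case 1 or Case 2 in the proof of Theorem \ref{thmMain}. Assume now that $0<\alpha\le\beta<1$. Choose $0<a<1-\beta$, $0<b<\alpha$, $\eps>0$ and an integer $k\ge2$ with
\[
k(a+b-2\eps)>\rho .
\]
If $\alpha=\beta$, then $a+b$ can be close to one, and we take $k=2$.

\emph{Step 1: the links.} We claim that, for arbitrarily large $N$, there are intervals $Q_1,\dots,Q_k$ of length at most $N^{-2}$ and positive admissible operators $V_l=\one_{Q_{l+1}}V_l\one_{Q_l}$, $1\le l<k$, such that
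\begin{equation}\label{eqLinks}
\norm{V_l}\le N^{-3},\qquad\Vert\wt V_l\Vert\le N^{-\eps},\qquad\Vert\wt V_{k-1}\cdots\wt V_1\Vert\ge N^{-2k\eps}.
\end{equation}

If $\alpha=\beta$, apply Corollary \ref{corMult} with $\eta=N^{-2}$ and $\Lambda=N^3$. Choose a step function $\psi\ge0$, supported in $(0,\eta)$, with $\norm\psi_{X'}=\langle f,\psi\rangle=1$. The operator $V=\langle\cdot,\psi\rangle g$ has $\norm V=1$ and $\Vert\wt V\Vert>N^3$. Take $V_1:=N^{-\eps}V/\Vert\wt V\Vert$.

If $\alpha<\beta$, write $\chi(m)=\gamma m+c|m|$, where $\gamma=(\alpha+\beta)/2$ and $c=(\beta-\alpha)/2$. For large $m$ put $N:=\lfloor2^{cm/3}\rfloor$. By the Erd\H os--Szekeres theorem, the set $\{m,2m,\dots,k^2m\}$ contains a strictly monotone sequence $j_1,\dots,j_k$ along which $2^{\gamma j}\norm{e_j}$ does not increase. The differences $m_l:=j_l-j_{l+1}$ have the same sign, and $m\le|m_l|\le k^2m$. Set
\[
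Q_l:=I_{j_l},\qquad V_l:=N^{-2\eps}2^{-\chi(m_l)}\sigma_{m_l}P_{\{j_l\}} .
\]
Then $|Q_l|\le2^{-m}\le N^{-2}$ and $\norm{V_l}\le2^{\gamma m_l-\chi(m_l)}\le N^{-3}$. Also $\Vert\wt V_l\Vert\le N^{-2\eps}2^{-\chi(m_l)}\norm{\sigma_{m_l}}\le N^{-\eps}$ for large $m$. Since $\sum_l\chi(m_l)=\chi(j_1-j_k)$, Lemma \ref{lemFine} gives the last inequality in \eqref{eqLinks}.

\emph{Step 2: the towers.} A \emph{tower} of height $N$ consists of $N$ disjoint intervals of equal length. Put $w_i:=i^a(N+1-i)^{-b}$. Let $W$ translate functions from the $i$-th interval to the next one and multiply them by $w_{i+1}/w_i\le2$, and let it vanish on the last interval. For any family of disjoint towers in $(0,1)$, the sum of these operators is admissible, and we denote it again by $W$. We claim that
\begin{equation}\label{eqCes}
\Big\Vert\sum_{j<n}W^j\Big\Vert_{B(X)}\le Cn\qquad(n\ge1).
\end{equation}
By \eqref{eqBoyd}, it is enough to prove this on $L^r$ for $b<1/r<1-a$. This amounts to an estimate on $\ell^r_N$, uniform in $N$, for the matrix with entries
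\[
\frac{w_j}{w_i}\le\Big(1+\frac ni\Big)^a\Big(1+\frac n{N+1-j}\Big)^b\qquad(0\le j-i<n)
\]
and zero elsewhere. Split the indices into consecutive blocks of length $n$, the last one possibly shorter. On each block, the first factor has $\ell^{r'}$-norm $O(n^{1/r'})$ because $ar'<1$, and the second has $\ell^r$-norm $O(n^{1/r})$ because $br<1$. Each block of the matrix therefore has norm $O(n)$. Only two block diagonals are nonzero, so \eqref{eqCes} follows.

\emph{Step 3: assembly.} Choose integers $N_\nu\ge k2^\nu$, $\nu\ge1$, for which Step 1 applies. For each $N=N_\nu$ take a group of $k$ towers of height $N$, the $l$-th of which is made of intervals of length $|Q_l|$. The total length is at most $\sum_\nu k/N_\nu\le1$, so all towers can be placed disjointly in $(0,1)$. By translation, let $V_l$ act from the last interval of the $l$-th tower to the first interval of the next tower in its group. Let $V$ be the sum of all these links and put $S:=W+V$. By \eqref{eqLinks}, $S$ is extendable.

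On the group with height $N$ we have $W^N=0$, and $G:=\sum_{j<N}W^j$ has norm at most $CN$ by \eqref{eqCes}. On this group, for every $n$,
\[
0\le\sum_{j<n}(S^j-W^j)\le\sum_{i=1}^{k-1}G(VG)^i .
\]
The right-hand side has norm $O(1/N)$ by \eqref{eqLinks}. Summing over the groups and using \eqref{eqCes}, we obtain $\Vert\sum_{j<n}S^j\Vert=O(n)$.

On the other hand, $w_N/w_1=N^{a+b}$. Up to translations, $S^{kN-1}$ therefore acts on the first interval of the group as $N^{k(a+b)}V_{k-1}\cdots V_1$. By \eqref{eqLinks},
\[
\Vert\wt S^{kN-1}\Vert\ge N^{k(a+b-2\eps)}\qquad(N=N_1,N_2,\dots).
\]
The exponent exceeds $\rho$, which completes the proof.
\end{proof}

If the equality $\omega_0(T)=s(A)$ is required of all positive semigroups on $X$ itself, admissible or not, then condition \ref{itBoyd} of Theorem \ref{thmMain} is still necessary. Our proof of sufficiency uses admissibility, and we leave this version of the problem open.

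\begin{q}
Is there an intrinsic description of the separable r.i.\ spaces on which $\omega_0(T)=s(A)$ for every positive $C_0$-semigroup?
\end{q}

\end{document}
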